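\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Const}{\operatorname{Const}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\spe}{\operatorname{sp}}

\begin{document}
\title{Non-abelian Hodge correspondence and Kuranishi spaces of Higgs bundles on semistable degenerations}
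\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a projective normal crossing variety with a log structure of semistable type, for example the singular fibre of a semistable degeneration. We study logarithmic Higgs bundles $(E,\theta)$ which are semistable with vanishing Chern classes on every component of $X$. We prove that they form a tensor category equivalent to that of logarithmic connections with the same property. This describes local systems on the nearby fibre by Higgs bundles on the singular fibre. We then prove that the Kuranishi space of the pair $(X,E,\theta)$, which includes the smoothings of $X$, is the product of the Kuranishi spaces of $X$ and of $(E,\theta)$. Consequently, in every dimension, the relative moduli stack of Higgs bundles is flat and locally trivial at these points of the singular fibre, and variations of Hodge structure on the smooth fibres can be constructed by gluing.
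\end{abstract}

\section{Introduction}
Let $X$ be a compact K\"ahler manifold and let $(E,\theta)$ be a polystable Higgs bundle on it with vanishing Chern classes. Ono \cite{O} proved that the Kuranishi space of the pair splits,
\[
Kur_{(X,E,\theta)}\simeq Kur_{(E,\theta)}\times Kur_X,
\]
and that the first factor can be replaced by the Kuranishi space of the corresponding flat bundle. This is the local model for a moduli space of such pairs. At the boundary of a moduli space, however, $X$ becomes singular, and the harmonic metric and K\"ahler identities on which the proof rests are no longer available.

For ordinary cohomology the boundary is described by Steenbrink's theorem \cite{St}. In a semistable degeneration, the cohomology of the smooth fibre is isomorphic to the logarithmic Dolbeault cohomology of the singular fibre, and the relative Dolbeault cohomology sheaves are locally free. In this paper we prove non-abelian versions of both statements, in arbitrary dimension and rank.

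Several neighbouring cases are known. For smooth projective varieties, Simpson \cite{S3,S4} proved that the Dolbeault and de Rham moduli spaces have the same singularities and that the moduli space of $\lambda$-connections is \'etale locally trivial over the $\lambda$-line. He also studied the regularity of the non-abelian Gauss--Manin connection. For nodal curves, degenerations of the moduli of Higgs bundles were constructed in \cite{BBN,BDP}, and solutions of Hitchin's equations were glued in \cite{Sw}. In higher dimension even stable Higgs bundles can be obstructed, and it is not clear that a Higgs bundle on the singular fibre extends to the smooth fibres at all. For the complement of a divisor in a smooth variety, the correspondence is due to Simpson \cite{S1} and Mochizuki \cite{Mo}. Its deformation theory was developed in \cite{BBT}, and non-semisimple objects with nilpotent residues on curves were treated in \cite{Tr}. We know of no earlier correspondence or splitting theorem for the singular fibre of a degeneration of higher dimension.

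We now state the results. A \emph{log variety} is a connected projective simple normal crossing variety $X=\bigcup X_i$ with a log structure of semistable type (Section \ref{logvar}). It need not be smoothable. It has a \emph{nearby fibre} $X^\infty$, a compact space which is homeomorphic to the smooth fibre whenever $X$ is the singular fibre of a semistable degeneration. We call a logarithmic Higgs bundle or connection on $X$ \emph{numerically flat} if its restriction to every $X_i$ is slope semistable and has vanishing rational Chern classes.

\begin{theorem}[Theorems \ref{corr} and \ref{betti}]\label{A}
Let $X$ be a log variety.
\begin{enumerate}
\item There is an equivalence of tensor categories between numerically flat Higgs bundles and numerically flat connections on $X$. It preserves fibres, residues and Kuranishi spaces.
\item Let $\Lambda\subset\C$ be a subgroup with $\Lambda\cap\Z=0$. The numerically flat Higgs bundles whose residues have eigenvalues in $\Lambda$ form a tensor category equivalent to that of all local systems on $X^\infty$ whose monodromy along the vanishing loops has eigenvalues in $\exp(2\pi\sqrt{-1}\Lambda)$.
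\end{enumerate}
\end{theorem}

The local systems are not assumed to be semisimple, nor to be invariant under the monodromy of the degeneration. Every local system on the smooth fibre of a degeneration is covered by (2) after passing to a finite \'etale cover (Remark \ref{cover}). For self-extensions of the trivial object, (2) gives $H^1(X^\infty,\C)\simeq H^1(X,\cO_X)\oplus H^0(X,\Omega^1_X)$, which is Steenbrink's theorem in degree one.

Let $Kur_X$ be the Kuranishi space of the log variety $X$. It includes the log deformations which smooth $X$.

\begin{theorem}[Theorem \ref{main}]\label{B}
Let $(E,\theta)$ be a numerically flat Higgs bundle on a log variety $X$, and let $(V,\nabla)$ be the corresponding connection. As formal germs over $Kur_X$,
\[
Kur_{(X,E,\theta)}\simeq Kur_{(E,\theta)}\times Kur_X\simeq Kur_{(V,\nabla)}\times Kur_X .
\]
\end{theorem}

No condition is placed on the residues, and $(E,\theta)$ need not be polystable. For an actual degeneration we obtain the following.

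\begin{corollary}[Corollary \ref{geom}]\label{Ccor}
Let $\mathcal X\to S$ be a projective semistable degeneration with singular fibre $X$, and let $(E,\theta)$ be a numerically flat Higgs bundle on $X$.
\begin{enumerate}
\item At $(E,\theta)$, the relative moduli space of framed Higgs bundles is \'etale locally a product with $S$. In particular $(E,\theta)$ extends to the nearby smooth fibres.
\item Its small deformations to smooth fibres are semistable with vanishing Chern classes. They are stable if $(E,\theta)$ is a simple object of the category of numerically flat Higgs bundles.
\item If $(E,\theta)$ is a system of Hodge bundles, it extends as one. The nearby smooth fibres then carry polarized complex variations of Hodge structure with the same Hodge numbers.
\item If $(E,\theta)$ is a semisimple object, $Kur_{(E,\theta)}$ is a quadratic cone.
\end{enumerate}
\end{corollary}

The proofs use mixed Hodge theory on the components in place of a harmonic metric on $X$. A Higgs bundle on $X_i$ whose stable factors are systems of Hodge bundles has a presentation by graded Higgs bundles of admissible variations of mixed Hodge structure. The map in this presentation is not a morphism of variations, but it lies in the associated graded of a mixed Hodge structure. Deligne's splitting therefore lifts it canonically to a morphism of $\lambda$-connections. The same rule lifts the gluing maps along $X_i\cap X_j$, and limit mixed Hodge structures show that the cocycle condition survives. A Rees construction extends this to all numerically flat Higgs bundles and proves Theorem \ref{A}. It follows that the deformation ring of $\lambda$-connections on $X$ is independent of $\lambda$. For generic $\lambda$, the Riemann--Hilbert correspondence shows that it does not change when $X$ is deformed. An elementary descent lemma carries this to $\lambda=0$ and proves Theorem \ref{B}.

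The existence of enough variations of mixed Hodge structure goes back to Hain \cite{Ha}, and we obtain it from universal extensions as D'Addezio and Esnault do \cite{DE}. Mixed Hodge and twistor structures on deformation rings were constructed in \cite{ES,BBT}. The filtrations used in the Rees construction are due to Simpson \cite{S5} and Langer \cite{L1}. Matching Higgs bundles and connections which have the same $\C^*$-limit is the idea of the conformal limit \cite{CW}, and our equivalence is of this kind. On a component it sends the graded Higgs bundle of a variation of Hodge structure to that variation, but in general it differs from the correspondence given by harmonic metrics. We do not claim that it is continuous in moduli, and we do not compare cohomology in degrees greater than one.

\section{Triviality of deformations of local rings}\label{alg}
In this section, we prove the commutative algebra behind Theorem \ref{B}. The letters $A$ and $B$ denote complete Noetherian local $\C$-algebras with residue field $\C$. We call an $A$-algebra $B$ \emph{trivial over $A$} if there is an $A$-isomorphism $B\simeq(B/\m_AB)\widehat\otimes A$ which is the identity modulo $\m_A$.

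\begin{lemma}\label{flat}
Let $\phi:B\to B'$ be a local homomorphism of such $A$-algebras. If $B'$ is flat over $A$ and $\phi$ is bijective modulo $\m_A$, then $\phi$ is bijective.
\end{lemma}
\begin{proof}
Completeness gives surjectivity. Flatness gives $\ker\phi=\m_A\ker\phi$, so $\ker\phi=0$.
\end{proof}

Let $u=(u_1,\dots,u_N)$ and $R=\C[[u]]/(f_1,\dots,f_q)$. For a $\C$-vector space $C$ we put $R_C=C[[u]]/\sum f_aC[[u]]$. Let $O=\C[[\lambda]]$, and let $K$ be any field containing $O$. The next lemma is an infinitesimal form of Birkhoff factorization.

\begin{lemma}\label{descent}
Let $A$ be Artinian, and let $J\subset O[[u]]\otimes A$ be an ideal whose image in $O[[u]]$ is $(f_1,\dots,f_q)$. Put
\[
B=(O[[u]]\otimes A)/J,\qquad B_K=(K[[u]]\otimes A)/(J).
\]
Suppose there is a local $K\otimes A$-homomorphism $B_K\to R_K\otimes A$ which is the identity modulo $\m_A$. Then there is an $O\otimes A$-isomorphism $B\simeq R_O\otimes A$ which is the identity modulo $\m_A$.
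\end{lemma}
\begin{proof}
Call $\phi\in(R_K\otimes A)^N$ a solution if $\phi\equiv u$ modulo $\m_A$ and $g(\phi)=0$ for all $g\in J$. A solution exists by assumption. Choose a $\C$-linear complement $K^-$ of $O$ in $K$. Then $R_K=R_O\oplus R_{K^-}$ as $R$-modules. By Lemma \ref{flat}, it suffices to find a solution with entries in $R_O\otimes A$.

We argue along a composition series of $\m_A$. Let $I'\subset I\subset\m_A$ be ideals with $I=I'\oplus\C\epsilon$, and let $\phi$ be a solution whose entries lie in $R_O\otimes A/I$ modulo $I$. Modulo $I'$ we can write $\phi=\psi+\epsilon w$, where $\psi$ has entries in $R_O\otimes A/I'$ and $w\in(R_{K^-})^N$. Lift $f_a$ to $g_a\in J$. Since $\m_A\epsilon\subset I'$,
\[
0=g_a(\phi)=g_a(\psi)+\epsilon\sum_j\frac{\partial f_a}{\partial u_j}w_j \pmod{I'} .
\]
The first term lies in $R_O\otimes A/I'$. The second lies in $R_{K^-}\otimes A/I'$, because $f_a$ does not involve $\lambda$. Hence both vanish, and $u\mapsto w$ defines a $K$-derivation $\delta$ of $R_K$. Applying the automorphism $\exp(-\epsilon\delta)$ of $R_K\otimes A$ to $\phi$ gives a solution congruent to $\psi$ modulo $I'$. This completes the induction.
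\end{proof}

\begin{lemma}\label{limit}
If $B/\m_A^kB$ is trivial over $A/\m_A^k$ for every $k$, then $B$ is trivial over $A$. If moreover $\C^*$ acts on the $A$-algebra $B$, algebraically on each $B/\m_B^k$, the trivialization can be chosen equivariant.
\end{lemma}
\begin{proof}
Put $B'=(B/\m_AB)\widehat\otimes A$. Let $I_k$ be the set of $A$-isomorphisms $B/\m_B^k\to B'/\m_{B'}^k$ which are the identity modulo $\m_A$. It is a nonempty torsor under a unipotent algebraic group $G_k$. The images of the $I_l$ in $I_k$ are orbits of a decreasing sequence of closed subgroups, so they stabilize. Hence $\varprojlim I_k\neq\emptyset$. In the equivariant case $I_k^{\C^*}\ne\emptyset$, since the maximal tori of $G_k\rtimes\C^*$ are conjugate. We then apply the same argument to the $G_k^{\C^*}$-torsors $I_k^{\C^*}$.
\end{proof}

\section{Deformation of logarithmic Higgs pairs}
In this section, we define the objects to be deformed and establish the Riemann--Hilbert correspondence in the form we need.

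\subsection{Log varieties}\label{logvar}
Let $X$ be a connected reduced projective scheme of pure dimension $n\ge1$ with smooth irreducible components $X_i$. For $y\in X$ put $I(y)=\{i:y\in X_i\}$.

\begin{definition}
A structure of \emph{log variety} on $X$ consists of line bundles $\cL_i$, sections $\sigma_i$ of $\cL_i$ with zero scheme $X_i$, and an isomorphism $\bigotimes_i\cL_i\simeq\cO_X$, subject to the following condition. Near a point $y$, choose generators $e_i$ of $\cL_i$ with $\bigotimes e_i=1$ and $e_i=\sigma_i$ for $i\notin I=I(y)$, and write $\sigma_i=x_ie_i$. Then $(x_i)_{i\in I}$ is a smooth morphism to $\{\prod_{i\in I}x_i=0\}\subset\mathbb A^I$.
\end{definition}

This is a log structure of semistable type \cite{KwN,Kt}. A \emph{projective semistable degeneration} is a flat projective morphism $\mathcal X\to S$ with connected fibres, from a smooth variety to a smooth curve, which is smooth outside $0\in S$ and whose fibre $X$ over $0$ is a reduced simple normal crossing divisor. Then $X$ is a log variety, with $\cL_i=\cO_{\mathcal X}(X_i)|_X$ and the trivialization given by a local parameter at $0$.

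A \emph{deformation} $X_A$ of a log variety over an Artinian ring $A$ is a flat deformation of $X$ together with all the above data. The product $\bigotimes\sigma_i$ is then an element $a\in\m_A$, and $X_A$ is locally smooth over $\{\prod x_i=a\}$. A deformation over a complete ring is a compatible system of these.

We write $\Omega^1_{X_A}$ for the sheaf of relative logarithmic forms. It is generated by the relative differentials and the forms $d\log x_i$, with $\sum d\log x_i=0$, and is locally free of rank $n$. Put $D_i=X_i\cap\bigcup_{j\ne i}X_j$ and $U_i=X_i\setminus D_i$. Then $\Omega^1_X|_{X_i}=\Omega^1_{X_i}(\log D_i)$.

A \emph{tangential point} $z$ over $y$ is a choice of nonzero vectors $v_i\in\cL_i|_y$ with $\bigotimes v_i=1$ and $v_i=\sigma_i(y)$ for $i\notin I(y)$. For each $i\in I(y)$, this is the same as a choice of nonzero normal vectors in $X_i$ to the branches of $D_i$ through $y$.

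\subsection{$\lambda$-connections and Kuranishi spaces}
A \emph{$\lambda$-connection} on a sheaf $E$ is an operator $\nabla:E\to E\otimes\Omega^1_X$ with $\nabla(fe)=\lambda e\otimes df+f\nabla e$ and $\nabla^2=0$. The same definition applies on $X_A$ and on intersections of components, using the restriction of $\Omega^1_X$. For a vector bundle $E$ we speak of a \emph{Higgs bundle} if $\lambda=0$ and of a \emph{connection} if $\lambda=1$. Morphisms always commute with $\nabla$, and we often omit $\nabla$ or $\theta$ from the notation.

Let $I=I(y)$ and $\Z^I_0=\{\gamma\in\Z^I:\sum\gamma_i=0\}$. For $\gamma\in\Z_0^I$, the vector field $\sum\gamma_ix_i\partial/\partial x_i$ acts through $\nabla$ on the fibre $E_y$. These commuting endomorphisms are the \emph{residues}. They are generated by the usual residues on $(X_i,D_i)$.

We use the standard patching property of normal crossing varieties. A vector bundle on $X$ is the same as a collection of bundles on the $X_i$, with isomorphisms on the $X_i\cap X_j$ satisfying the cocycle condition on triple intersections. Its sections are the compatible collections of sections. Hence $\lambda$-connections patch as well.

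\begin{definition}
Fix an ample line bundle on $X$. A Higgs bundle or connection on $(X_i,D_i)$ is \emph{numerically flat} if it is slope semistable and its rational Chern classes vanish. One on $X$ is numerically flat if its restriction to every $X_i$ is.
\end{definition}

This condition is preserved by extensions. We denote by $Kur_X$, $Kur_{(E,\theta)}$, $Kur_{(V,\nabla)}$ and $Kur_L$ the formal miniversal deformation spaces of a log variety, of a Higgs bundle or a connection on the fixed $X$, and of a local system. We denote by $Kur_{(X,E,\theta)}$ that of the pair. They exist by Schlessinger's criterion; see \cite{KwN,Kt} for $Kur_X$.

\subsection{The nearby fibre}
Let $X^\infty$ be the space of tuples $(y,(v_i))$, where $v_i$ is a real ray in $\cL_i|_y$, the ray $v_i$ contains $\sigma_i(y)$ if $\sigma_i(y)\neq0$, and $\bigotimes v_i$ is the positive ray. The projection $\rho:X^\infty\to X$ is proper, and $\rho^{-1}(y)$ is a torus with fundamental group $\Z_0^{I(y)}$. We call loops in these tori \emph{vanishing loops}. In a semistable degeneration, $X^\infty$ is homeomorphic to the smooth fibre \cite{NO}.

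Fix a subgroup $\Lambda\subset\C$ with $\Lambda\cap\Z=0$. Let $\mathrm{Loc}_\Lambda$ be the category of complex local systems on $X^\infty$ whose monodromy along vanishing loops has eigenvalues in $\exp(2\pi\sqrt{-1}\Lambda)$. Let $\mathrm{Conn}_\Lambda$ be the category of connections on $X$ whose residues have eigenvalues in $\Lambda$. The following is a variant of the correspondences in \cite{KN,Og,IKN}. We include a proof because we need it over a nonreduced base.

\begin{proposition}\label{RH}
For each deformation $X_A$ over an Artinian ring, there is an exact tensor functor $\mathrm{RH}_A$ from $\mathrm{Loc}_\Lambda$ to connections on $X_A$, compatible with base change in $A$. Analytically locally, $\mathrm{RH}_A(L)$ is the tensor product of $\cO_{X_A}$ with a stalk of $L$, naturally in $L$. The functor $\mathrm{RH}_\C$ is an equivalence onto $\mathrm{Conn}_\Lambda$.
\end{proposition}
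\begin{proof}
By GAGA we may work analytically. Number the branches through $y$ by $0,\dots,k$. The rays define arguments of $x_0,\dots,x_k$ on $X^\infty$. To a local choice of real arguments with sum zero we attach symbols $\ell_j=\log x_j$, with $\sum\ell_j=0$. Where $x_j$ is invertible, $\ell_j$ is the actual logarithm. Another choice of coordinates or arguments changes the $\ell_j$ by well-defined holomorphic functions. Adjoining these symbols and their exponentials with exponents in $\Lambda$ gives a sheaf of $\rho^{-1}\cO_{X_A}$-algebras $\widetilde\cO$, to which $d$ extends. Its stalks over $y$ are
\[
\bigoplus_{\alpha\in\Lambda^k}\cO_{X_A,y}[\ell_1,\dots,\ell_k]\,e^{\alpha_1\ell_1+\dots+\alpha_k\ell_k}.
\]
The $j$-th vanishing loop acts by $\ell_j\mapsto\ell_j+2\pi\sqrt{-1}$. Since $\Lambda\cap\Z=0$, the invariants are $\cO_{X_A,y}$. Thus $\rho_*\widetilde\cO=\cO_{X_A}$.

Put $\mathrm{RH}_A(L)=\rho_*(L\otimes\widetilde\cO)$. The monodromy of $L$ along the $j$-th loop is $\exp(-2\pi\sqrt{-1}C_j)$ for a unique $C_j$ with eigenvalues in $\Lambda$, and the $C_j$ commute. As $v$ runs through a basis of a stalk of $L$, the sections $\exp(\sum\ell_jC_j)v$ are single valued near $\rho^{-1}(y)$ and form a basis of $L\otimes\widetilde\cO$. They therefore form a frame of $\mathrm{RH}_A(L)$, in which
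\begin{equation}\label{normal}
\nabla=d+\sum_{j=1}^kC_j\,d\log x_j .
\end{equation}
This proves all assertions except the last.

Let $A=\C$ and $V\in\mathrm{Conn}_\Lambda$. On each branch, a given basis of $V_y$ extends to a frame of the form \eqref{normal}, where the $C_j$ are the residues at $y$ \cite[II.5.4]{D1}. Let $g$ be the transition matrix between two such frames on the intersection of two branches. It satisfies $dg=\sum[g,C_j]\,d\log x_j$, so it depends only on $x_0,\dots,x_k$. A nonzero coefficient of $x_0^{\mu_0}\cdots x_k^{\mu_k}$ in $g$ is an eigenvector of $[\,\cdot\,,C_j]$ with eigenvalue $\mu_j-\mu_0\in\Lambda\cap\Z=0$. Some $\mu_j$ is zero, so all are, and $g=1$. Hence the frames patch to a frame \eqref{normal} on $X$.

Finally, $x_j\partial_j-x_0\partial_0$ acts on $x^\mu e^{\alpha\cdot\ell}\C[\ell]$ by $\mu_j-\mu_0+\alpha_j+\partial/\partial\ell_j$. The same reasoning shows that the kernel of $d$ on $\widetilde\cO$ is $\C$. Therefore $V\mapsto(\rho^{-1}V\otimes\widetilde\cO)^\nabla$ is inverse to $\mathrm{RH}_\C$.
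\end{proof}

\begin{lemma}\label{auto}
Every object of $\mathrm{Conn}_\Lambda$ is numerically flat.
\end{lemma}
\begin{proof}
Let $V$ be the restriction of such an object to $X_i$. For a component $\iota_Z:Z\to X_i$ of $D_i$, let $V_{Z,\alpha}\subset V|_Z$ be the generalized eigenbundle of the residue for the eigenvalue $\alpha$. The Atiyah class of $V$ is minus the coboundary of its residues \cite[Appendix B]{EV}. Multiply by the $(p-1)$-st power of the Atiyah class and take the trace. Nilpotent endomorphisms contribute zero, and we get
\[
p\,\mathrm{ch}_p(V)=-\sum_{Z,\alpha}\alpha\,\iota_{Z*}\mathrm{ch}_{p-1}(V_{Z,\alpha})\qquad(p\geq1).
\]
The left side is rational and the right side lies in $\Lambda\cdot H^{2p}(X_i,\Q)$. As $\Q\cap\Q\Lambda=0$, both vanish. The case $p=1$, applied to determinants, shows that every saturated $\nabla$-invariant subsheaf has degree zero. So $V$ is semistable.
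\end{proof}

\section{Variations of mixed Hodge structure}
In this section, we collect the Hodge theory used on the components of $X$ and along the double locus.

\subsection{Known results}
For a decreasing filtration $F$ on $V$, put $\xi V=\bigoplus_pF^pV\,\lambda^{-p}\subset V[\lambda^{\pm1}]$. This is a graded $\C[\lambda]$-module with $\deg\lambda=1$, and $\xi V/\lambda=\gr V$. If a connection $\nabla$ satisfies Griffiths transversality, then $\lambda\nabla$ is a $\lambda$-connection on $\xi V$ of degree one. In general we call a $\lambda$-connection \emph{graded} if the module is graded and both $\lambda$ and $\nabla$ have degree one. A graded Higgs bundle is thus a system of Hodge bundles.

For a real mixed Hodge structure $H$, we apply $\xi$ and $\gr$ to $(H_\C,F)$. Deligne's decomposition $H_\C=\bigoplus I^{p,q}$ splits $F$ \cite{D2}. It gives a graded isomorphism
\begin{equation}\label{split}
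\tau_H:(\gr H)[\lambda]\xrightarrow{\ \sim\ }\xi H
\end{equation}
which is the identity modulo $\lambda$, is functorial, and is compatible with tensor products and duals.

Let $Y$ be a smooth connected projective variety, $D$ a simple normal crossing divisor, and $U=Y\setminus D$. Let $\cV(U)$ be the category of admissible graded-polarizable variations of real mixed Hodge structure on $U$ with unipotent local monodromy. It is an abelian category with tensor products and duals, and it does not depend on $Y$. We use the same letter for a variation and for its canonical extension to $Y$. We need the following four facts, due to Kashiwara \cite{Ka} and Saito \cite{Sa}; see also \cite{BE}.

\begin{itemize}
\item[(V1)] \emph{Limits.} The Hodge filtration of $V\in\cV(U)$ extends to a filtration by subbundles on $Y$, and $\xi$ is an exact tensor functor. Let $z$ consist of a point $y$ and normal vectors $\partial/\partial x_j$ to the branches $\{x_j=0\}$ of $D$ through $y$. Write the local monodromies as $\exp(-2\pi\sqrt{-1}C_j)$ with $C_j$ nilpotent. Then $(V_y,F)$ underlies a mixed Hodge structure $V_z$, functorially and compatibly with tensor products. Its real structure is given by the sections $\exp(\sum\log x_j\,C_j)v$ with $v$ real and flat. Its weight filtration is the relative monodromy filtration $M(\sum C_j,W)$. Each $C_j$ maps $I^{p,q}$ to $I^{p-1,q-1}$.

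\item[(V2)] \emph{Specialization.} Let $Z=\{x_1=0\}$ be a component of $D$, and let $U_Z$ be its punctured normal bundle over the smooth locus of $D$. The pullback of $(V,\nabla,F)|_Z$ to $U_Z$ underlies an object $\spe V\in\cV(U_Z)$ with weight filtration $M(C_1,W)$. The logarithm of the monodromy around $Z$ is a morphism $\spe V\to\spe V(-1)$. Moreover
\[
M\Big(\sum_{j>1}C_j,M(C_1,W)\Big)=M\Big(\sum_jC_j,W\Big).
\]

\item[(V3)] \emph{Cohomology.} The groups $H^k(U,V)$ carry functorial mixed Hodge structures, and $H^0(U,V)\to V$ is a morphism of variations. The logarithmic de Rham complex computes their Hodge filtration, and its Hodge spectral sequence degenerates at $E_1$. Equivalently,
\[
\mathbb H^k(Y,\xi V\otimes\Omega_Y^\bullet(\log D))=\xi H^k(U,V).
\]
These modules are free, so the equality remains true after tensoring both $\xi V$ and $\xi H^k(U,V)$ with any $\C[\lambda]$-module.

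\item[(V4)] \emph{Universal extensions.} Every $V\in\cV(U)$ has an embedding $V\to V'$ in $\cV(U)$ which is zero on $H^1(U,V)$.
\end{itemize}

For (V4), see \cite[Section 4]{DE}. We recall the reason. Mixed Hodge structures have no $\mathrm{Ext}^2$, so $R\Gamma(U,V)$ is the sum of its cohomology groups in the derived category. By adjunction for mixed Hodge modules, the summand $H^1(U,V)[-1]$ gives an extension of the constant variation $H^1(U,V)$ by $V$ whose connecting map is the identity.

We also need two facts about semistability on $(Y,D)$.

\begin{itemize}
\item[(V5)] (Simpson \cite{S1}, Mochizuki \cite{Mo}.) For $V\in\cV(U)$, the Higgs bundle $\gr V$ is semistable for every polarization and has vanishing Chern classes. Every stable graded Higgs bundle with vanishing Chern classes comes from a polarized complex variation of Hodge structure with unipotent local monodromy. Adding the conjugate variation, we see that it is a direct summand of some $\gr V$.

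\item[(V6)] (Langer \cite[Theorem 5.5]{L1}, \cite[Theorems 2.1 and 2.2]{L2}; the latter pass to characteristic zero by reduction modulo $p$.) A semistable Higgs bundle or connection has a Griffiths transverse filtration whose graded Higgs sheaf is torsion free and semistable. A semistable torsion free Higgs sheaf with vanishing Chern classes is locally free. The factors of each of its Jordan--H\"older filtrations are locally free with vanishing Chern classes.
\end{itemize}

\subsection{Higgs bundles of Hodge type}
Write $\cV_i=\cV(U_i)$. Let $\cH_i$ be the category of iterated extensions of stable Higgs bundles on $(X_i,D_i)$ which have vanishing Chern classes and admit a grading. Let $\cH_i^\lambda$ be the category of $\cO_{X_i}[\lambda]$-modules with $\lambda$-connection which are iterated extensions of the same bundles, on which $\lambda$ acts by zero. Morphisms are not required to respect gradings.

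A nonzero morphism between two of these stable bundles is an isomorphism. By induction on length, $\cH_i$ and $\cH_i^\lambda$ are therefore closed under kernels and cokernels. In particular, morphisms in $\cH_i$ have constant rank. By (V6) the same holds for all numerically flat Higgs bundles.

We call a Griffiths transverse filtration by subbundles \emph{good} if its graded Higgs bundle lies in $\cH_i$.

\begin{lemma}\label{good}
The category $\cH_i$ contains $\gr V$ for all $V\in\cV_i$, and it is closed under tensor products and duals. A Higgs bundle or connection on $X_i$ is numerically flat if and only if it has a good filtration.
\end{lemma}
\begin{proof}
Let $E$ be a graded numerically flat Higgs bundle. Rescaling $\theta$ permutes the finitely many isomorphism classes of stable factors of $E$. Since $\C^*$ is divisible, it fixes each of them. Hence each factor admits a grading \cite[Lemma 4.1]{S2}, and $E\in\cH_i$. By (V5) this applies to $\gr V$. The tensor product of two stable objects is a summand of some $\gr(V\otimes V')$, and the assertion on duals is clear. Good filtrations now exist by (V6). Conversely, semistability and Chern classes pass from $\gr E$ to $E$.
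\end{proof}

Together with (V5), this shows that numerical flatness does not depend on the polarization.

\begin{lemma}\label{gen}
Every $M\in\cH_i^\lambda$ with $\lambda^mM=0$ has a presentation
\[
\xi V_1/\lambda^m\to\xi V_0/\lambda^m\to M\to0,\qquad V_0,V_1\in\cV_i .
\]
If $M$ is graded, the maps can be chosen of degree zero.
\end{lemma}
\begin{proof}
It suffices to find a surjection $\xi V\to M$, since we can repeat the construction for the kernel of $\xi V/\lambda^m\to M$. In the graded case we replace the surjection by the sum of its homogeneous components, and $V$ by a sum of Tate twists.

We use induction on length. Take an exact sequence $0\to M'\to M\to M''\to0$ with $M'$ stable. By (V5), $M'$ is a summand of $\gr S$ for some $S\in\cV_i$. By induction there is a surjection $\xi V\to M''$. By (V3), the obstruction to lifting it to $M$ lies in a summand of $\gr H^1(U_i,V^\vee\otimes S)$.

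By (V4), choose an embedding $V^\vee\otimes S\to V'$ which is zero on $H^1$. Push out the embedding $V^\vee\otimes S\otimes S^\vee\to V'\otimes S^\vee$ along the contraction to $V^\vee$. We get an embedding $V^\vee\to\widetilde V^\vee$, that is, a surjection $\widetilde V\to V$ in $\cV_i$. By adjunction, $V^\vee\otimes S\to\widetilde V^\vee\otimes S$ factors through $V'$, so it is zero on $H^1$. Hence $\xi\widetilde V\to M''$ lifts to $M$, and $\xi(\widetilde V\oplus S)\to M$ is surjective.
\end{proof}

\subsection{Morphisms along the double locus}
From now on, $Z$ denotes a connected component of $X_i\cap X_j$. We allow $i=j$, in which case $Z=X_i$. For an object on $X_i$ and an object on $X_j$, we write $\Hom_Z$ for the morphisms between their restrictions to $Z$.

\begin{proposition}\label{double}
Let $V\in\cV_i$ and $V'\in\cV_j$. There is a mixed Hodge structure $H$ such that
\[
\Hom_Z(\xi V,\xi V'\otimes_{\C[\lambda]}Q)=\xi H\otimes_{\C[\lambda]}Q
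\]
naturally in the $\C[\lambda]$-module $Q$. For every tangential point $z$ over a point $y\in Z$, evaluation at $y$ is induced by a morphism of mixed Hodge structures $H\otimes V_z\to V'_z$.
\end{proposition}
\begin{proof}
If $i=j$, take $H=H^0(U_i,V^\vee\otimes V')$ and use (V1) and (V3).

Let $i\ne j$. The normal bundles of $Z$ in $X_i$ and in $X_j$ are $\cL_j|_Z$ and $\cL_i|_Z$. Away from the other components they are dual. Thus both punctured normal bundles are identified with one variety $U_Z$. Near $y$ it is given by
\[
v_iv_j\prod_{k\in J}x_k=1,\qquad J=I(y)\setminus\{i,j\}.
\]
By (V2), $\spe V$ and $\spe V'$ both belong to $\cV(U_Z)$. Put $G=(\spe V)^\vee\otimes\spe V'$ and $H=H^0(U_Z,G)$.

Compactify $U_Z$ by the $\mathbb P^1$-bundle $\pi:P\to Z$ with fibre coordinate $v_j$. The logarithmic cotangent bundle of $P$ is $\pi^*(\Omega^1_X|_Z)$, where $d\log x_i$ and $d\log x_j$ correspond to $d\log v_i$ and $d\log v_j$. The connections $\pi^*(V|_Z)$ and $\pi^*(V'|_Z)$ have nilpotent residues. They are therefore the canonical extensions of $\spe V$ and $\spe V'$, and they carry the pulled back Hodge filtrations. Hence $\xi G=\pi^*\mathcal Hom(\xi V|_Z,\xi V'|_Z)$. Since $\pi_*\cO_P=\cO_Z$, the first assertion follows from (V3).

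The point $z$ determines a point of $P$ with coordinate $v_j\neq0,\infty$, together with normal vectors to the divisors $x_k=0$ for $k\in J$. Apply (V1) there to the morphism of variations $H\otimes\spe V\to\spe V'$. It remains to identify the two limits with $V_z$ and $V'_z$.

The Hodge filtrations agree by construction. Choose coordinates in which all the vectors of $z$ equal $1$. The real structures then agree, because the untwisting factor in (V1) is the exponential of the pairing of the logarithms of monodromy with $(\log v_i,\log v_j,(\log x_k)_{k\in J})$. This vector has sum zero, and the expression is symmetric in $i$ and $j$.

For the weights, let $N_\gamma$ be the logarithm of monodromy along $\gamma\in\Z_0^{I(y)}$, let $\varepsilon_k$ be the standard basis vectors, and let $W$ denote the weight filtration of the specialization. The limit on $P$ has weight filtration $M(N_\gamma,W)$ with $\gamma=\sum_{k\in J}(\varepsilon_k-\varepsilon_i)$. By (V2), for $\spe V$ this is the weight filtration of $V_z$. By (V2) on $X_j$, the weight filtration of $V'_z$ is $M'=M(N_{\gamma'},W)$ with $\gamma'=\sum_{k\in J}(\varepsilon_k-\varepsilon_j)$. The difference
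\[
N_\gamma-N_{\gamma'}=|J|\,N_{\varepsilon_j-\varepsilon_i}
\]
is a morphism $\spe V'\to\spe V'(-1)$, so it lowers both $W$ and $M'$ by two. Thus $N_\gamma$ lowers $M'$ by two and agrees with $N_{\gamma'}$ on $\gr^W$. By uniqueness of the relative monodromy filtration, $M'=M(N_\gamma,W)$.
\end{proof}

\section{Non-abelian Hodge correspondence}
In this section, we construct the correspondence. We introduce one notion and then state the main result of the section.

\begin{definition}
A \emph{split family} on $X$, $X_i$ or $Z$ is a locally free $\cO[\lambda]$-module $\cE$ of finite rank with a $\lambda$-connection, together with isomorphisms
\[
\tau_z:(\cE/\lambda)_y[\lambda]\xrightarrow{\ \sim\ }\cE_y
\]
which are the identity modulo $\lambda$, one for each tangential point $z$ over each point $y$. It is \emph{graded} if $\cE$ and all $\tau_z$ are graded. A morphism of split families, or a residue, is \emph{constant} if it is independent of $\lambda$ in all the trivializations $\tau_z$.
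\end{definition}

No continuity in $z$ is required. A morphism of vector bundles on a reduced variety is determined by its values on fibres. We will use the following consequences repeatedly.
\begin{itemize}
\item A constant morphism is determined by its reduction modulo $\lambda$. So a diagram of constant morphisms commutes if its reduction does.
\item A constant morphism is invertible if its reduction is. Between graded split families, it is homogeneous if its reduction is.
\item If the reduction has constant rank, so has the morphism. Its kernel and cokernel are then split families.
\end{itemize}

\begin{theorem}\label{corr}
There is an exact $\C$-linear tensor functor $\Psi$ from numerically flat Higgs bundles on $X$ to split families on $X$ with constant morphisms, such that $\Psi(E)/\lambda=E$ and the residues of $\Psi(E)$ are constant. The functor $\Psi_1=\Psi|_{\lambda=1}$ is an equivalence onto the category of numerically flat connections.
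\end{theorem}

\subsection{The functor on Higgs bundles of Hodge type}
For $V\in\cV_i$, the splittings \eqref{split} of the $V_z$ make $\xi V$ a graded split family, compatibly with tensor products and duals. Its residues $\lambda C_j$ are constant, because $C_jI^{p,q}\subset I^{p-1,q-1}$.

Let $\cE$ and $\cE'$ be split families on $X_i$ and $X_j$. Let $\Const_Z(\cE,\cE')$ be the space of constant morphisms over $Z$. We consider the condition
\begin{equation}\label{match}
\Const_Z(\cE,\cE')\otimes_\C Q\xrightarrow{\ \sim\ }\Hom_Z(\cE,\cE'\otimes_{\C[\lambda]}Q)\quad\text{for all $\C[\lambda]$-modules $Q$}.
\end{equation}
For $Q=\C[\lambda]/\lambda$, it says that every morphism of the reductions over $Z$ has a unique constant lift.

\begin{proposition}\label{Phi}
For each $i$ there is an exact tensor functor $\Phi$ from $\cH_i$ to split families with constant morphisms, such that $\Phi(E)/\lambda=E$ and $\Phi(\gr V)=\xi V$. The residues of $\Phi(E)$ are constant, and $\Phi(E)$ is graded if $E$ is. For $E\in\cH_i$ and $E'\in\cH_j$, the pair $(\Phi(E),\Phi(E'))$ satisfies \eqref{match}.
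\end{proposition}
\begin{proof}
First take $(\cE,\cE')=(\xi V,\xi V')$, and let $H$ be as in Proposition \ref{double}. Since $H\otimes V_z\to V'_z$ respects Deligne's splitting, $\tau_H(\gr H)$ consists of constant morphisms. It maps bijectively to the morphisms of the reductions, so it equals $\Const_Z(\xi V,\xi V')$. Now \eqref{match} follows from \eqref{split} and Proposition \ref{double}.

Next let $\cE$ be the cokernel of a constant morphism $\xi V_1\to\xi V_0$ on $X_i$, and let $\cE'$ be the kernel of a constant morphism $\xi V'_0\to\xi V'_1$ on $X_j$. Both morphisms have constant rank. So the defining sequences remain exact after restriction to $Z$ and after tensoring with $Q$. Put $C_{ab}=\Const_Z(\xi V_a,\xi V'_b)$. Both sides of \eqref{match} are then equal to
\[
\ker(C_{00}\to C_{10}\oplus C_{01})\otimes_\C Q .
\]

For $E\in\cH_i$, choose a presentation $\gr V_1\to\gr V_0\to E\to0$ by Lemma \ref{gen}. Let $\Phi(E)$ be the cokernel of the constant lift $\xi V_1\to\xi V_0$. The dual of $\Phi(E^\vee)$ is a kernel as above, with reduction $E$. By the case just proved, $\mathrm{id}_E$ lifts to a constant isomorphism $\Phi(E)\simeq\Phi(E^\vee)^\vee$. Thus $\Phi(E)$ is also a kernel, and \eqref{match} holds for all pairs $(\Phi(E),\Phi(E'))$, whatever presentations are used.

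Consequently $\Phi(E)$ is independent of the presentation up to a unique constant isomorphism lifting the identity, and $\Phi$ is a functor. Exactness is checked on fibres. The tensor product of two presentations gives a presentation of the tensor product, so $\Phi$ is a tensor functor. Constancy of residues passes to cokernels. For graded $E$ we use a graded presentation.
\end{proof}

For $E\in\cH_i$ with a nilpotent endomorphism $s$, we define
\[
\Delta(E)=\Phi(E)/(\lambda-s)\Phi(E),
\]
writing $s$ also for $\Phi(s)$. The map $\tau_z$ identifies the fibre $\Delta(E)_y$ with $E_y$, on which $\lambda$ acts as $s$. In particular $\Delta$ is exact, and filtering $E$ by the images of the powers of $s$ shows that $\Delta(E)\in\cH_i^\lambda$.

\begin{lemma}\label{Delta}
\begin{enumerate}
\item The functor $\Delta$ gives a bijection from the morphisms $E|_Z\to E'|_Z$ commuting with $s$ to $\Hom_Z(\Delta E,\Delta E')$.
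\item Every graded object of $\cH_i^\lambda$ is isomorphic to $\Delta(E)$ for a graded $E\in\cH_i$ with $s$ of degree one.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Q=\C[\lambda^{\pm1}]/\C[\lambda]$. The finite sum $(\lambda-s)^{-1}=\sum_{k\geq0}s^k\lambda^{-k-1}$ identifies $\Delta E'$ with the kernel of $\lambda-s$ on $\Phi(E')\otimes Q$. By \eqref{match}, a morphism $\Delta E\to\Delta E'$ over $Z$ is thus a finite sum $g=\sum_{k\ge0}g_k\lambda^{-k-1}$, with constant $g_k$, such that $g(\lambda-s)=0=(\lambda-s)g$. These equations say $g_{k+1}=g_ks=sg_k$. So $g=(\lambda-s)^{-1}g_0$ for a unique constant $g_0$ commuting with $s$.

(2) We have $\xi V/\lambda^m=\Delta((\gr V)[s]/s^m)$. Take a graded presentation from Lemma \ref{gen}. By (1), its first map is $\Delta(f)$ for some $f$. Since $f$ and $\Delta(f)$ agree on fibres, $f$ has degree zero. Let $E$ be the cokernel of $f$.
\end{proof}

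\subsection{The correspondence on a component}
\begin{proposition}\label{comp}
For each $i$ there is a tensor functor $\Psi$ from numerically flat Higgs bundles on $X_i$ to split families with constant morphisms and constant residues, with $\Psi(E)/\lambda=E$. It has the following properties, for $E$ on $X_i$ and $E'$ on $X_j$.
\begin{enumerate}
\item Every $f\in\Hom_Z(E,E')$ has a unique constant lift $\Psi(f)$.
\item Setting $\lambda=1$ gives a bijection $\Hom_Z(E,E')\to\Hom_Z(\Psi_1E,\Psi_1E')$.
\item The connections $\Psi_1E$ are, up to isomorphism, exactly the numerically flat connections on $X_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a good filtration of $E$. Let $\mathcal R=\bigoplus F^pE\,s^{-p}$ be its Rees module in a new variable $s$ of degree one, with Higgs field $s\theta$. The quotient $E_m=\mathcal R/s^m$ is an iterated extension of $\gr E$. Hence it is a graded object of $\cH_i$ with a nilpotent endomorphism $s$.

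By exactness, $\Phi(E_{m+1})/s^m=\Phi(E_m)$. The kernel of this projection is $\Phi(\gr E)$ with degrees raised by $m$. So the system $\Phi(E_m)$ stabilizes in each degree. Let $\widehat\cE$ be the direct sum of the stable values. It is a graded $\cO[s,\lambda]$-module with a $\lambda$-connection, and $\widehat\cE/s^m=\Phi(E_m)$. Homogeneous lifts of a local frame of $\gr E$ generate $\widehat\cE$ by the graded Nakayama lemma. They form a basis, as we see by comparing ranks modulo $s^m$. Moreover $\widehat\cE/\lambda=\mathcal R$, and the $\tau_z$ give $\mathcal R_y[\lambda]\simeq\widehat\cE_y$. We put
\[
\Psi(E)=\widehat\cE/(s-1).
\]
This is a split family with reduction $E$ and constant residues.

(1) For large $d$, the map $s^df$ is a morphism $\mathcal R|_Z\to\mathcal R'|_Z$ of degree $d$. By Proposition \ref{Phi}, its reductions modulo $s^m$ have constant lifts. By uniqueness these are compatible and commute with $s$, and they have degree $d$. Passing to the limit and setting $s=1$ gives $\Psi(f)$.

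It follows that $\Psi(E)$ is independent of the filtration and that $\Psi$ is a functor. The tensor product of good filtrations is good by Lemma \ref{good}. For it, $(E\otimes E')_m$ is the cokernel of $s\otimes1-1\otimes s$ on $E_m\otimes E'_m$. Since $\Phi$ is an exact tensor functor, $\Psi$ is a tensor functor.

(2) Injectivity is seen on fibres. The graded locally free $\cO[\lambda]$-module $\widehat\cE/(\lambda-s)$ equals $\Psi_1E$ at $\lambda=1$ and $\gr E$ at $\lambda=0$. It is therefore $\xi(\Psi_1E)$ for a good filtration of $\Psi_1E$, and
\begin{equation}\label{diag}
\xi(\Psi_1E)/\lambda^m=\Delta(E_m).
\end{equation}
Let $g\in\Hom_Z(\Psi_1E,\Psi_1E')$. For large $d$, the map $\lambda^dg$ is a morphism of degree $d$ between the Rees modules over $Z$. By \eqref{diag} and Lemma \ref{Delta}(1), its reduction modulo $\lambda^m$ is $\Delta(f_m)$ for a unique $f_m$. Looking at fibres, we see that the $f_m$ are compatible and have degree $d$. Their limit at $s=1$ is a morphism $f$ with $\Psi_1(f)=g$.

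(3) We have just found a good filtration on $\Psi_1E$, so it is numerically flat. Conversely, let $V$ be a numerically flat connection with a good filtration. By Lemma \ref{Delta}, $\xi V/\lambda^m\simeq\Delta(E_m)$ for graded objects $E_m\in\cH_i$, and the projections come from $s$-linear maps $E_{m+1}\to E_m$ of degree zero. Comparing fibres shows that $E_m$ is locally free over $\cO[s]/s^m$ and that $E_{m+1}/s^m=E_m$. The degreewise limit is thus the Rees module of a Higgs bundle $E$ with a good filtration. By \eqref{diag}, $\Psi_1E\simeq V$.
\end{proof}

If $E$ is graded and carries the filtration defined by its grading, then $\mathcal R\simeq E[s]$ and $\Psi(E)=\Phi(E)$. In particular $\Psi_1(\gr V)=V$ for $V\in\cV_i$.

\subsection{Gluing}
\begin{proof}[Proof of Theorem \ref{corr}]
Let $E$ be given by Higgs bundles $E_i$ on $X_i$ and isomorphisms $g_{ij}$ on $X_i\cap X_j$. By Proposition \ref{comp}(1), the $g_{ij}$ have constant lifts. On a triple intersection the lifts satisfy the cocycle condition, because they are constant and their reductions satisfy it. Thus the $\Psi(E_i)$ patch to a $\lambda$-connection $\Psi(E)$ on $X$. The trivializations $\tau_z$ coming from different components agree, again by constancy. Morphisms and tensor products patch in the same way, and exactness is checked on fibres.

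By Proposition \ref{comp}(2), applied on components and on double loci, $\Psi_1$ is fully faithful. Let $V$ be a numerically flat connection on $X$. By (3), $V|_{X_i}\simeq\Psi_1E_i$ for some $E_i$. By (2), the gluing maps of $V$ are $\Psi_1(g_{ij})$ for unique $g_{ij}$. In the trivializations $\tau_z$, the maps $g_{ij}$ and $\Psi_1(g_{ij})$ coincide on fibres. Hence the $g_{ij}$ are invertible and satisfy the cocycle condition. They define a Higgs bundle $E$ with $\Psi_1E\simeq V$.
\end{proof}

\begin{theorem}\label{betti}
For every numerically flat Higgs bundle, $Kur_{(E,\theta)}\simeq Kur_{\Psi_1(E,\theta)}$. If $\Lambda\cap\Z=0$, then $\mathrm{RH}_\C^{-1}\circ\Psi_1$ is a tensor equivalence from numerically flat Higgs bundles with residue eigenvalues in $\Lambda$ to $\mathrm{Loc}_\Lambda$. If $(E,\theta)$ corresponds to $L$, then $Kur_{(E,\theta)}\simeq Kur_L$.
\end{theorem}
\begin{proof}
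The equivalence follows from Theorem \ref{corr}, Proposition \ref{RH} and Lemma \ref{auto}. All the categories involved are closed under extensions. A deformation over an Artinian ring $T$ is therefore an object of the same category with an action of $T$, whose fibres are free over $T$, together with an identification of its quotient by $\m_T$. The equivalences are exact and preserve fibres, so they identify the deformation functors.
\end{proof}

\begin{remark}\label{cover}
Let $L$ be any local system on the smooth fibre of a projective semistable degeneration. The entries of its monodromy matrices generate a finitely generated ring, which embeds in $\Z_p$ for some odd prime $p$. Pass to the finite cover on which the monodromy is trivial modulo $p$. All eigenvalues then lie in the torsion free group $1+p\overline{\Z}_p$. After a finite base change, this cover is again the smooth fibre of a semistable degeneration. The eigenvalues along its vanishing loops generate a free abelian group of finite rank, which is $\exp(2\pi\sqrt{-1}\Lambda)$ for some $\Lambda$ with $\Lambda\cap\Z=0$. So Theorem \ref{betti} applies to the pullback of $L$.
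\end{remark}

\section{Structure of the Kuranishi space}
In this section, we prove Theorem \ref{B} and Corollary \ref{Ccor}. Throughout, $(E,\theta)$ is a numerically flat Higgs bundle on a log variety $X$.

\subsection{Framed deformations}
Fix a smooth point $x\in X$ and a basis of $E_x$. For a deformation $X_A$, lift $x$ to a section $x_A$. A \emph{frame} of a bundle is a basis along $x_A$. Framed $\lambda$-connections on $X_A$, for Artinian $A$, form an algebraic stack $\cM$ locally of finite type over $A[\lambda]$, since it is affine over the stack of vector bundles. Endomorphisms of $(E,\theta)$ have constant rank and $X$ is connected, so none but zero vanishes at $x$. This is an open condition, and where it holds $\cM$ is an algebraic space.

Let $B$ be the complete local ring of $\cM$ at $(E,\theta)$. Then $B/\lambda$ is the ring of framed Higgs deformations on $X_A$, and $R=B/(\lambda,\m_A)$ is that on $X$.

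\begin{proposition}\label{hodge}
For Artinian $A$, there is an isomorphism of $A[[\lambda]]$-algebras $B\simeq R[[\lambda]]\otimes A$ which is the identity on the quotient $R$.
\end{proposition}
\begin{proof}
We first treat the direction of $\lambda$. Regard the universal Higgs bundle over $T=R/\m_R^k$ as a numerically flat Higgs bundle on $X$ with an action of $T$, and apply $\Psi$. The result has fibres free over $T[\lambda]$, so it is locally free over $\cO_X\otimes T[\lambda]$. It is framed by $\tau_x$. These families are compatible as $k$ varies. They give a homomorphism $B/\m_AB\to R[[\lambda]]$ which is the identity modulo $\lambda$. By Lemma \ref{flat} it is an isomorphism.

Write $R=\C[[u]]/(f_1,\dots,f_q)$, and lift the elements $u_j\in R[[\lambda]]=B/\m_AB$ to $B$. Then $B$ has the form required in Lemma \ref{descent}. The $O$-valued point $u=0$ is $\Psi(E)$. Let $K$ be an algebraic closure of $\C((\lambda))$.

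We claim that $B_K$ is the complete local ring of $\cM\otimes_{\C[\lambda]}K$ at $\Psi(E)\otimes K$. Take an affine \'etale chart of $\cM$, base change it to $O$, and consider the infinitesimal neighbourhoods of the section $\Psi(E)$. They are local and finite over $O$, so their rings are the quotients $B/((u)+\m_A)^k$. Tensoring with $K$ and passing to the limit proves the claim.

Over $K$ we can divide by $\lambda$. Thus $B_K$ is the ring of framed deformations, on $X_A\otimes K$, of the connection
\[
V_K=(\Psi(E)\otimes K,\ \lambda^{-1}\nabla),
\]
and $R_K$ is the corresponding ring on $X\otimes K$. The residues of $\Psi(E)$ are constant. So the residue eigenvalues of $V_K$ lie in the subgroup $\lambda^{-1}\C\subset K$, which meets $\Z$ only in $0$.

Choose an isomorphism of abstract fields $K\simeq\C$. It turns $X\otimes K$ into a complex log variety, $X_A\otimes K$ into a deformation of it, and $\lambda^{-1}\C$ into a group $\Lambda$ to which Proposition \ref{RH} applies. The universal deformation of $V_K$ over each Artinian quotient $T$ of $R_K$ corresponds to a framed local system of free $T$-modules. Applying $\mathrm{RH}_{A\otimes K}$ extends it to a framed connection on $X_A\otimes T$, compatibly in $T$. These extensions are classified by a homomorphism $B_K\to R_K\otimes A$ which is the identity modulo $\m_A$. Lemma \ref{descent} now gives the result.
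\end{proof}

Setting $\lambda=0$ and applying Lemma \ref{limit}, we obtain the following.

\begin{corollary}\label{framed}
For every deformation $X_A$ over a complete ring $A$, the ring of framed Higgs deformations of $(E,\theta)$ on $X_A$ is trivial over $A$.
\end{corollary}

\subsection{The product theorem}
\begin{theorem}\label{main}
Let $X$ be a log variety, let $(E,\theta)$ be a numerically flat Higgs bundle on $X$, and let $(V,\nabla)=\Psi_1(E,\theta)$. As formal germs over $Kur_X$,
\[
Kur_{(X,E,\theta)}\simeq Kur_{(E,\theta)}\times Kur_X\simeq Kur_{(V,\nabla)}\times Kur_X .
\]
\end{theorem}
\begin{proof}
Let $A$ and $R_0$ be the rings of $Kur_X$ and $Kur_{(E,\theta)}$. Let $B_0$ be the miniversal $A$-algebra for deformations of $(E,\theta)$ on the given $X_A$, so that $B_0/\m_AB_0=R_0$. After choosing a frame, the miniversal family over $R_0$ is pulled back from the universal family over $R$. By Corollary \ref{framed}, it extends to a family on $X_A$ over $R_0\widehat\otimes A$. By versality, the extension is induced by a homomorphism $B_0\to R_0\widehat\otimes A$ which is the identity modulo $\m_A$. This is an isomorphism by Lemma \ref{flat}.

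The family over $B_0$ is versal for the pair. It is miniversal provided that infinitesimal automorphisms of the log variety $X$ act trivially on first order deformations of $(E,\theta)$. Such an automorphism is $1+\epsilon v$ for a logarithmic vector field $v$. Pulling back $\Psi(E)$ by it gives a class
\[
\kappa(v)\in\mathbb H^1(X,\mathcal End\,\Psi(E)\otimes\Omega^\bullet_X),
\]
and the action in question is translation by the reduction of $\kappa(v)$ modulo $\lambda$. The operator $1+\epsilon\nabla_v$ lifts $1+\epsilon\lambda v$ to $\Psi(E)$, and it preserves $\nabla$ by integrability. Hence $\lambda\kappa(v)=0$. The kernel of $\lambda$ on this $\mathbb H^1$ is the cokernel of $\End\Psi(E)\to\End(E,\theta)$, which is zero because $\Psi$ is a functor. So $\kappa(v)=0$, and $B_0$ is the ring of $Kur_{(X,E,\theta)}$. The second isomorphism follows from Theorem \ref{betti}.
\end{proof}

Finally, let $\mathcal X\to S$ be a projective semistable degeneration with singular fibre $X$. After replacing $S$ by an \'etale neighbourhood of $0$, we can choose a section through $x$. Let $\mathcal N\to S$ be the stack of relative logarithmic Higgs bundles framed along it, and let $\mathcal N_0$ be its fibre over $0$. Near $(E,\theta)$ it is an algebraic space.

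\begin{corollary}\label{geom}
\begin{enumerate}
\item The spaces $\mathcal N$ and $\mathcal N_0\times S$ have a common \'etale neighbourhood of $(E,\theta)$ over $S$. In particular, the stack of Higgs bundles is flat over $S$ at $(E,\theta)$, and $(E,\theta)$ extends over an \'etale neighbourhood of $0$.
\item The points of $\mathcal N$ near $(E,\theta)$ which lie over $S\setminus\{0\}$ are semistable with vanishing Chern classes. They are stable if $(E,\theta)$ is a simple object of the category of numerically flat Higgs bundles.
\item If $(E,\theta)$ is graded, it has a graded extension. On each nearby smooth fibre, the semisimplification of this extension comes from a polarized complex variation of Hodge structure whose Hodge numbers are the ranks of the graded pieces of $E$.
\item If $(E,\theta)$ is a semisimple object, $Kur_{(E,\theta)}$ is a quadratic cone.
\end{enumerate}
\end{corollary}
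\begin{proof}
(1) The complete local rings are isomorphic over $\widehat\cO_{S,0}$ by Corollary \ref{framed}. Apply Artin's approximation theorem \cite{Ar}.

(2) Semistability and stability are open conditions over $S\setminus\{0\}$. So it suffices to consider a deformation of $E$ over a discrete valuation ring dominating $\cO_{S,0}$. After a finite extension of the ring, take a saturated Higgs subsheaf of rank $m$ and degree $d$ on the generic fibre. Its saturation on the total space restricts to a Higgs subsheaf $G\subset E$ with the same Hilbert polynomial and with rank $m$ on every component.

Let $G_i\subset E|_{X_i}$ be the saturation of the image of $G$. Then $G$ lies in the kernel of the difference map
\[
\bigoplus_iG_i\to\bigoplus_{i<j}E|_{X_i\cap X_j},
\]
whose image has rank at least $m$ on each component of the double locus. Compare this with the sequence $0\to\cO_X\to\bigoplus\cO_{X_i}\to\bigoplus\cO_{X_i\cap X_j}$. The number $d$ is the coefficient of $\nu^{n-1}/(n-1)!$ in $\chi(G(\nu))-m\chi(\cO_X(\nu))$. Hence
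\[
d\le\sum_i\deg G_i\le0,
\]
which proves semistability. If $d=0$, all $G_i$ have degree zero, and they agree generically along the double locus. By (V6) they are numerically flat subbundles, so they patch to a numerically flat subobject of $E$ of rank $m$. This proves the statement on stability. The degrees of $c_1$ and $\mathrm{ch}_2$ with respect to the polarization are constant in flat families and vanish on $X$. So all Chern classes vanish on the smooth fibres by \cite[Theorem 2]{S2}.

(3) Choose a homogeneous frame. Let $\C^*$ act on framed deformations by scaling the Higgs field and rescaling the frame according to the grading. The fixed points are the graded deformations. By Corollary \ref{framed} and the equivariant part of Lemma \ref{limit}, there is a fixed point with values in $\widehat\cO_{S,0}$. Grothendieck's existence theorem and Artin approximation give a graded extension over an \'etale neighbourhood of $0$. By (2), its graded semisimplification on a nearby fibre is a polystable system of Hodge bundles with vanishing Chern classes. It comes from a variation of Hodge structure by \cite[Section 4]{S2}.

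(4) Multiplying $\theta$ by a general constant changes neither the Kuranishi space nor semisimplicity. After doing so, the residue eigenvalues generate a group $\Lambda$ with $\Lambda\cap\Z=0$. By Theorem \ref{betti}, $Kur_{(E,\theta)}\simeq Kur_L$ for a semisimple local system $L$ on the smooth projective fibre. This is a quadratic cone by Goldman--Millson \cite{GM} and Simpson \cite{S2}.
\end{proof}

\end{document}
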